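\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\hY}{\widehat{\mathsf{Y}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
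\DeclareMathOperator{\Kom}{Kom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Braiding via naive Lie algebra actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the braid group action of Cautis and Kamnitzer exists for every naive categorical action of a symmetrizable Kac-Moody algebra. Such an action has divided powers and satisfies the commutator relations up to unspecified isomorphisms. No deformations, natural transformations or Serre relations are assumed. The result holds over any field, both for Rickard complexes and for their convolutions, and the braid group action is coherent on the Tits cone. An example shows that the divided powers cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a symmetrizable Kac-Moody algebra. A categorical action of $\g$ assigns a category to each weight and functors $\E_i,\F_i$ to the Chevalley generators. One of its main uses is to produce equivalences. Following Rickard, Chuang-Rouquier \cite{CR} lifted the simple reflections to invertible complexes $\T_i$, and Cautis-Kamnitzer-Licata \cite{CKL1,CKL2} carried this construction over to coherent sheaves. Rouquier \cite{R} conjectured that the $\T_i$ satisfy the braid relations. Cautis-Kamnitzer \cite{CK} proved this for simply-laced $\g$.

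All of these theorems assume more than the relations of $\g$. The main theorem of \cite{CK} requires a deformation of each variety over the Cartan subalgebra, along prescribed hyperplanes of which certain kernels must deform. Its algebraic counterpart requires natural transformations satisfying Hecke relations. An action in which the relations of $\g$ merely hold up to isomorphism is called naive in \cite{CK}.

Later work reduced the extra data without removing it. Cautis-Lauda \cite{CL} showed that an action of the quiver Hecke algebras on the $\E_i$ extends to an action of the 2-category of Khovanov-Lauda \cite{KL}. In simply-laced type, Cautis \cite{C2} constructed the quiver Hecke action, modulo certain negligible maps, from a non-degenerate family $\theta$ of degree two endomorphisms of the identity functors. This is the closest earlier result to ours. For the 2-category itself, Vera \cite{V1} proved that $\T_i$ is invertible, and its conjugation action is studied in simply-laced type in \cite{ALLR}. In general type, reflection functors for quiver Hecke algebras were constructed by Kashiwara-Kim-Oh-Park \cite{KKOP} and by Murata \cite{M}, who showed that they braid.

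On the other hand, the braid relations among the spherical twists of Seidel-Thomas \cite{ST} depend only on the dimensions of some Ext groups. This suggests that the extra data might be unnecessary.

In this paper we prove that it is. A naive categorical action of any symmetrizable $\g$ gives an action of the braid group (Theorem \ref{thm:main}). The same holds in triangulated settings, where complexes are replaced by their convolutions (Theorem \ref{thm:main2}). In particular the Serre relation, and both conditions which ask kernels to deform, can be deleted from the main theorem of \cite{CK} (Corollary \ref{cor:geom}). We also strengthen its conclusion: in finite type, and more generally on the Tits cone, the braid group acts in the coherent sense of Deligne \cite{De}.

The proof does not construct a Hecke action. It uses only maps of lowest possible degree, which are unique up to scalars. A trace formula controls the spaces containing these maps (section \ref{sec:prelim}). The main identities are then obtained by filtering a multiple complex in two different ways (section \ref{sec:proof}). Section \ref{sec:examples} gives a naive action which admits no deformation of the required kind, and shows that the existence of divided powers cannot be dropped from the hypotheses.

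\section{Definitions and Main Results}

In this section we define naive actions, recall the Rickard complexes and state the results.

\subsection{Notation}

Let $\kk$ be any field. Fix a finite set $I$, a lattice $X$ with a rational symmetric bilinear form, and linearly independent elements $\alpha_i\in X$ ($i\in I$) such that
$$d_i:=\tfrac12(\alpha_i,\alpha_i)\in\Z_{>0},\qquad \lambda_i:=(\lambda,\alpha_i)/d_i\in\Z\ \ (\lambda\in X),\qquad (\alpha_i,\alpha_j)\le0\ \ (i\ne j).$$
We write $|\lambda|^2=(\lambda,\lambda)$. Let $\g$, $W_\g$ and $B_\g$ be the associated Kac-Moody algebra, Weyl group and braid group, and let $m_{ij}\in\{2,3,4,6,\infty\}$ be the order of $s_is_j$. The symmetric quantum integers in $q^{d_i}$ are denoted $[n]_i$.

In a \emph{graded 2-category} $\K$, the categories of 1-morphisms are $\kk$-linear, additive and idempotent complete, and carry an autoequivalence $\la1\ra$ compatible with composition. We require $\Hom^m(A,B):=\Hom(A,B\la m\ra)$ to be finite dimensional, and zero for $m\ll0$. Koszul signs are allowed in the interchange law; they play no role, since we only interchange maps of even degree. If $f=\sum f_mq^m\in\mathbb N[q^{\pm1}]$ we put $fA=\bigoplus_m A\la-m\ra^{\oplus f_m}$. Right and left adjoints are written $A_R$ and $A_L$. Bounded complexes of 1-morphisms, with chain maps up to homotopy, form a 2-category $\Kom(\K)$.

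We call $A$ \emph{positive} if $\End^m(A)=0$ for $m<0$ and $\End^0(A)=\kk\cdot\mathrm{id}$. This includes $A=0$.

\subsection{Naive categorical $\g$ actions}

A {\bf naive categorical $\g$ action} is a graded 2-category $\K$ with objects $\lambda\in X$, together with 1-morphisms $\E_i\one_\lambda:\lambda\to\lambda+\alpha_i$ and $\F_i\one_\lambda:\lambda\to\lambda-\alpha_i$, subject to the following conditions.
\begin{itemize}
\item[(N1)] Each identity $\one_\lambda$ is positive, and $\one_{\lambda+r\alpha_i}=0$ for $|r|\gg0$.
\item[(N2)] $(\E_i\one_\lambda)_R\cong\F_i\la d_i(\lambda_i+1)\ra$ and $(\E_i\one_\lambda)_L\cong\F_i\la-d_i(\lambda_i+1)\ra$.
\item[(N3)] $\E_i\F_j\one_\lambda\cong\F_j\E_i\one_\lambda$ for $i\ne j$, and
\begin{align*}
\E_i\F_i\one_\lambda&\cong\F_i\E_i\one_\lambda\oplus[\lambda_i]_i\one_\lambda&&\text{if }\lambda_i\ge0,\\
\F_i\E_i\one_\lambda&\cong\E_i\F_i\one_\lambda\oplus[-\lambda_i]_i\one_\lambda&&\text{if }\lambda_i\le0.
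\end{align*}
\item[(N4)] There are 1-morphisms $\E_i^{(r)}\one_\lambda$ with $\E_i^r\one_\lambda\cong[r]_i!\,\E_i^{(r)}\one_\lambda$.
\end{itemize}
No isomorphism is part of the data, and nothing is assumed about products of $\E_i$ and $\E_j$ for $i\neq j$.

Summands of 1-morphisms with adjoints have adjoints, so the divided powers $\F_i^{(r)}$ exist as well. If $G:\kappa\to\kappa'$ is a word in divided powers and $G^\dagger$ is the reversed word with $\E$ and $\F$ exchanged, then
\begin{equation}\label{eq:adj}
G_R\cong G^\dagger\la\delta\ra,\qquad G_L\cong G^\dagger\la-\delta\ra,\qquad\delta=\tfrac12(|\kappa'|^2-|\kappa|^2).
\end{equation}

\subsection{Rickard complexes}

For $\lambda_i\ge0$, the Rickard complex $\T_i\one_\lambda:\lambda\to s_i\lambda$ has the term
$$\T_i^s\one_\lambda=\F_i^{(\lambda_i+s)}\E_i^{(s)}\one_\lambda\la-d_is\ra$$
in cohomological degree $-s$, for $s\geq 0$. Its differential splits off one $\F_i$ and one $\E_i$ in the middle and contracts them by adjunction. For $\lambda_i<0$ the roles of $\E_i$ and $\F_i$ are exchanged and $\lambda_i$ is replaced by $-\lambda_i$. This is the definition used in \cite{CK}. We check in section \ref{sec:diff} that it makes sense for a naive action.

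\subsection{The braid group action}

Suppose a subgroup of $B_\g$ preserves a set of weights and acts on it up to isomorphism by 1-morphisms $\T_b\one_\kappa:\kappa\to b\kappa$. We call the action \emph{coherent} if there are isomorphisms $\gamma_{b,b'}:\T_b\T_{b'}\to\T_{bb'}$ such that
$$\gamma_{bb',b''}\circ(\gamma_{b,b'}\T_{b''})=\gamma_{b,b'b''}\circ(\T_b\gamma_{b',b''}).$$

\begin{Theorem}\label{thm:main}
Let $\K$ be a naive categorical $\g$ action. The following hold in $\Kom(\K)$.
\begin{enumerate}
\item Each $\T_i\one_\lambda$ is invertible.
\item If $i\ne j$ and $m_{ij}<\infty$ then $\T_i\T_j\T_i\cdots\cong\T_j\T_i\T_j\cdots$, with $m_{ij}$ factors on each side.
\item The pure braid group acts coherently on each weight. If the stabilizer of $\lambda$ in $W_\g$ is generated by reflections, then $B_\g$ acts coherently on the orbit $W_\g\lambda$.
\end{enumerate}
\end{Theorem}

The last condition holds if $\lambda$ is conjugate to a dominant or antidominant weight. Thus it covers all weights in finite type, and all weights of integrable highest weight modules in general.

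We call a naive action \emph{triangulated} if $\K$ is the homotopy 2-category of an $(\infty,2)$-category whose categories of 1-morphisms are stable, composition is exact in each variable, $\la1\ra$ is exact, and
\begin{equation}\label{eq:neg}
\Hom(\E_i^{(r)}\one_\lambda,\E_i^{(r)}\one_\lambda\la-m\ra[-k])=0\qquad(m,k>0).
\end{equation}
Fourier-Mukai kernels have such an enhancement. Condition \eqref{eq:neg} is automatic if $\la1\ra=[1]$, by Corollary \ref{cor:homs}. It is also automatic in the equivariant setting $\la1\ra=[1]\{-1\}$ of \cite{CK}, where the $\E_i^{(r)}$ are sheaves.

\begin{Theorem}\label{thm:main2}
In a triangulated naive action each $\T_i\one_\lambda$ has a convolution, unique up to isomorphism. These convolutions satisfy (i)--(iii) of Theorem \ref{thm:main} in $\K$.
\end{Theorem}

\begin{Corollary}\label{cor:geom}
In the definition of a geometric categorical $\g$ action \cite[section 2.2]{CK}, delete the Serre relations (viii) and the conditions (x), (xi) that $\mathcal E_i$ and $\mathcal E_{ij}$ deform. The kernels $\mathcal T_i$ still generate an action of $B_\g$. If conditions (iv) and (v) hold as direct sum decompositions, and not only on cohomology, then the deformations and conditions (vi), (vii) can be deleted as well.
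\end{Corollary}

\begin{proof}
Conditions (i)--(vii) give a geometric categorical $\mathfrak{sl}_2$ action for each $i$. By \cite{CKL1} (see \cite[section 4.2]{CK}), they imply that (iv) and (v) hold as direct sum decompositions. These decompositions, together with (i)--(iii), (ix) and the standing assumptions of integrability and finiteness in \cite{CK}, give (N1)--(N4). Now apply Theorem \ref{thm:main2}.
\end{proof}

\begin{Remark}
We leave two questions open. The first is whether all of $B_\g$ acts coherently when the stabilizer is not generated by reflections. The second is whether Theorem \ref{thm:main2} survives when the direct sums in (N3) and (N4) are replaced by non-split extensions.
\end{Remark}

\section{Examples}\label{sec:examples}

\subsection{An action which does not deform}

Let $\kk$ be algebraically closed of characteristic two. The K3 surface $Y$ of Dolgachev-Kond\=o \cite{DK} contains $21$ disjoint smooth rational curves $C_i$. Take $\g=\mathfrak{sl}_2^{\oplus21}$, put $Y$ in weight $0$ and a point in each weight $\pm\alpha_i$, and use the spherical objects $\mathcal O_{C_i}(-1)$ as kernels. This is a triangulated naive action. A deformation as in \cite{CK} would give classes $v_i\in H^1(T_Y)$ such that $v_i$ obstructs $\mathcal O_{C_j}(-1)$ exactly when $i=j$. They would be linearly independent, whereas $\dim H^1(T_Y)=20$. So our hypotheses are strictly weaker than those of the main theorem of \cite{CK}, even in simply-laced type.

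\subsection{Divided powers are needed}

Let $\K$ be a naive $\mathfrak{sl}_2$ action whose non-zero weights are $0,\pm2,\pm4$, for instance the one on the cotangent bundles of the Grassmannians of $\kk^4$. Fold it by setting $\K'(\lambda,\mu)=\K(|\lambda|,|\mu|)$ for even integers $\lambda,\mu$ and
$$\E'\one_\lambda=\begin{cases}\E\one_\lambda&\lambda\ge0\\ \F\one_{-\lambda}&\lambda<0,\end{cases}\qquad
\F'\one_\lambda=\begin{cases}\F\one_\lambda&\lambda>0\\ \E\one_{-\lambda}&\lambda\le0.\end{cases}$$
Conditions (N1)--(N3) for $\K'$ follow from those for $\K$, the relation at weight $0$ being a tautology. We have
$$\F'^2\one_2\cong[2]\one_2\oplus\F\E\one_2,\qquad \F'^3\E'\one_2\cong[3]!\,\F\E\one_2.$$
In the split Grothendieck group tensored with $\mathbb Q(q)$, the reflection at weight $2$ is therefore
$$\frac{[\F'^2\one_2]}{[2]}-q\frac{[\F'^3\E'\one_2]}{[3]!}=[\one_2]+\Big(\frac1{[2]}-q\Big)[\F\E\one_2].$$
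By Lemma \ref{lem:UB}, $\F\E\one_2$ is indecomposable and is not a shift of $\one_2$. Hence no complex in $\K'$ has this class, even at $q=1$. So (N4) cannot be omitted. In \cite{C2} divided powers are deduced from $\theta$.

\section{Preliminaries}\label{sec:prelim}

This section bounds some spaces of maps and constructs the differentials used in the proof.

\subsection{Some general notions}

\subsubsection{Multiplicities}
The Krull-Schmidt property holds in $\K$, and no non-zero 1-morphism is isomorphic to a proper shift of itself. So the split Grothendieck group is free over $\Z[q^{\pm1}]$, and 1-morphisms with equal classes are isomorphic. The usual identities in $U_q(\mathfrak{sl}_2)$ give
\begin{equation}\label{eq:comm}
\E_i^{(b)}\F_i^{(c)}\one_\lambda\cong\bigoplus_{l\ge0}\qb{e}{l}_i\F_i^{(c-l)}\E_i^{(b-l)}\one_\lambda\qquad\text{if }e:=\lambda_i+b-c\ge0.
\end{equation}
For a positive $B\ne0$, let $M_B(A)$ be the quotient of $\bigoplus_m\Hom(B\la m\ra,A)$ by the maps which are not split injective. This is an additive functor to graded vector spaces. It counts the summands of $A$ which are shifts of $B$. By Gaussian elimination, a bounded complex of sums of positive 1-morphisms is contractible if all the functors $M_B$ make it acyclic.

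\subsubsection{Complexes}
Call a complex \emph{tight} if each differential spans the space of degree zero maps from its source to its target (which may be zero). Two tight complexes with isomorphic terms are isomorphic. Call $A$ \emph{rigid} if $\Hom(A,A[1])=0$ in $\Kom(\K)$. A tight complex is rigid: the components of a map $A\to A[1]$ are multiples of the differentials, so suitable multiples of the identity maps form a null-homotopy.

A multiple complex, with commuting differentials, is identified with its total complex. All filtrations of complexes will be finite and termwise split, so contractible subquotients can be discarded.

\subsubsection{Symmetries}
Three operations turn a naive action into another one:
\begin{itemize}
\item[(a)] exchanging $\E_i$ with $\F_i$ and negating the weights;
\item[(b)] reversing the 1-morphisms and negating the weights;
\item[(c)] reversing the 2-morphisms and inverting $\la1\ra$.
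\end{itemize}
The effect of (b) on a statement will be called its \emph{mirror image}.

\subsection{Spaces of maps}

Fix $J\subset I$ of finite type with $|J|\le2$. Let $A=\E_{i_1}\cdots\E_{i_n}\one_\lambda$ and $B=\E_{j_1}\cdots\E_{j_n}\one_\lambda$ be words with the same target and with letters in $J$. A \emph{matching} is a permutation $w$ with $j_{w(k)}=i_k$ for all $k$. Its degree is $-\sum(\alpha_{i_k},\alpha_{i_l})$, summed over $k<l$ with $w(k)>w(l)$.

\begin{Proposition}\label{prop:homs}
Let $m_0$ be the least degree of a matching. Then $\Hom^m(A,B)=0$ for $m<m_0$, and $\dim\Hom^{m_0}(A,B)$ is at most the number of matchings of degree $m_0$.
\end{Proposition}

\begin{proof}
We show that the assertion does not depend on $\K$, and then check it in a model.

{\bf Step 1.} Let $\pi$ be the set of $\kappa\in\lambda+\sum_{i\in J}\Z\alpha_i$ with $\one_\kappa\ne0$. If $0\le r\le\kappa_i$ then a shift of $\one_\kappa$ is a summand of $\E_i^{(r)}\F_i^{(r)}\one_\kappa$, and similarly for $\kappa_i\le0$. So $\pi$ is a saturated set of weights for $\g_J$. It therefore contains every point of the coset in the convex hull of any of its Weyl group orbits. If $\pi$ were infinite it would contain an infinite $\alpha_i$-string, contradicting (N1). Hence it is finite. Let $\pi^+$ be its set of $J$-dominant elements.

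Let $\mathbf S$ be the $\mathbb Q(q)$-algebra with generators $1_\kappa,E_i1_\kappa,F_i1_\kappa$ ($i\in J$), subject to the weight relations, the relations in (N3), and $1_\kappa=0$ for $\kappa\notin\pi$. The Serre relations hold on every $\mathbf S$-module. Indeed, for the adjoint action of the $i$th copy of $U_q(\mathfrak{sl}_2)$, the Serre element in the $E$'s is a lowest weight vector of positive weight. It must vanish because the weights are bounded, and likewise for the $F$'s. Complete reducibility \cite[6.2.2]{Lu} now gives $\mathbf S\cong\prod_{\mu\in\pi^+}\End V(\mu)$, where $V(\mu)$ is the simple $U_q(\g_J)$-module.

{\bf Step 2.} For $D:\kappa\to\kappa$ put $h(D)=\sum_mq^m\dim\Hom^m(\one_\kappa,D)$. This induces a linear map $1_\kappa\mathbf S1_\kappa\to\mathbb Q((q))$. For words $G:\kappa\to\kappa'$ and $G':\kappa'\to\kappa$, formula \eqref{eq:adj} gives
$$q^{|\kappa'|^2}h(GG')=q^{|\kappa|^2}h(G'G).$$
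So after this rescaling $h$ is a trace on $\mathbf S$. Hence there are $c_\mu\in\mathbb Q((q))$ with
$$h(D)=\sum_{\mu\in\pi^+}c_\mu\,q^{|\mu|^2-|\kappa|^2}\tr(D,V(\mu)_\kappa).$$
Take $D=\one_\kappa$ with $\kappa\in\pi^+$. The left side lies in $1+q\Z[[q]]$, and $|\mu|^2>|\kappa|^2$ if $\mu>\kappa$. By descending induction, $c_\mu\in1+q\Z[[q]]$ for all $\mu$. Now take $D=A_RB$. We obtain
\begin{equation}\label{eq:trace}
\sum_mq^m\dim\Hom^m(A,B)=\sum_{\mu\in\pi^+}c_\mu t_\mu,
\end{equation}
where $t_\mu\in\mathbb Q(q)$ depends only on $\mu$, $\lambda$ and the two words.

{\bf Step 3.} Let $\mathcal U$ be the Khovanov-Lauda 2-category of $\g_J$. We use three known facts. Its idempotent completion satisfies (N2)--(N4) \cite{KL}. The maps from $A$ to $B$ are spanned by the diagrams of matchings, which have the degrees above, multiplied by monomials in dots and bubbles of positive degree; there are similar spanning sets for all words \cite[Proposition 3.11]{KL}. Finally, $\mathcal U$ acts on the modules over cyclotomic quiver Hecke algebras, and the non-zero weights of this action are those of $V(\mu)$ \cite{KK,W,Br}.

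For a finite saturated set $\pi'$ in our coset, divide $\mathcal U$ by the identities of all weights outside $\pi'$ and complete idempotents. By these facts the result $\mathcal U(\pi')$ is a naive $\g_J$ action, its set of non-zero weights is $\pi'$, and it satisfies the proposition. Apply \eqref{eq:trace} to it, with $\pi'$ the set of weights of $V(\mu)$. Ascending induction on $\mu$ gives $t_\mu\in q^{m_0}\mathbb Q[[q]]$. So the right side of \eqref{eq:trace} has order at least $m_0$, and its coefficient of $q^{m_0}$ is the same for $\K$ as for $\mathcal U(\pi)$.
\end{proof}

From now on we fix $i$ and write $\E=\E_i$, $\F=\F_i$. \emph{Degrees and shifts are measured in units of $d_i$}, and the weights $\lambda$ of an $\alpha_i$-string are labelled by the integers $\lambda_i$. When a second vertex $j$ with $m_{ij}<\infty$ is present, we write $\Y=\E_j$ and $a=-(\alpha_j)_i\in\{0,1,2,3\}$. Thus $\Y$ maps the weight $\lambda$ of one string to the weight $\lambda-a$ of the next.

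\begin{Corollary}\label{cor:homs}
At every weight the following hold.
\begin{enumerate}
\item $\E^{(r)}$ and $\F^{(r)}$ are positive.
\item $\Hom^m(\E^{(r)}\Y,\Y\E^{(r)})$ and $\Hom^m(\Y\E^{(r)},\E^{(r)}\Y)$ vanish for $m<ra$ and have dimension at most one for $m=ra$. Moreover $\F^{(r)}\Y\cong\Y\F^{(r)}$ is positive.
\item If $a=3$ then $\E\Y\E$ is positive, while $\Hom^m(\E^{(2)}\Y,\E\Y\E)$ and $\Hom^m(\E\Y\E,\Y\E^{(2)})$ vanish for $m<2$ and have dimension at most one for $m=2$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Replace divided powers of $\E$ by ordinary powers. In each case there is a unique matching of least degree. That degree is $-r(r-1)$ in (i), is $ra-r(r-1)$ in (ii), and is $0,1,1$ in (iii). The claims involving $\F$ follow by adjunction; for instance $\Hom^m(\Y\F^{(r)},\F^{(r)}\Y)\cong\Hom^{m+ra}(\E^{(r)}\Y,\Y\E^{(r)})$.
\end{proof}

\subsection{Some basic $\mathfrak{sl}_2$ relations}

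Fix a source $\lambda$ and a target $\nu=\lambda+2n$, and put
$$e=\tfrac12(\lambda+\nu),\qquad U_b=\E^{(b)}\F^{(b-n)}\one_\lambda,\qquad B_k=\F^{(k-n)}\E^{(k)}\one_\lambda.$$
Negative divided powers are zero. With $t=k-n$ and $c=b-n$, moving the two $\F$'s by \eqref{eq:adj} gives
\begin{equation}\label{eq:rot}
\Hom^{(b-k)(b-k-e)+m}(U_b,B_k)\cong\Hom^{-tb-kc+m}(\E^{(t)}\E^{(b)},\E^{(k)}\E^{(c)}).
\end{equation}

\begin{Lemma}\label{lem:UB}
The spaces $\Hom^m(U_b,B_k)$ and $\Hom^m(B_k,U_b)$ vanish for $m<(b-k)(b-k-e)$ and have dimension at most one in that degree. If $e\ge0$, then $U_b\cong\bigoplus_k\qb{e}{b-k}B_k$, each $B_k$ is positive, and no two non-zero $B_k$ are shifts of each other.
\end{Lemma}

\begin{proof}
The two 1-morphisms on the right of \eqref{eq:rot} are $\qb{t+b}{b}\E^{(t+b)}$ and $\qb{k+c}{c}\E^{(t+b)}$. So the first claim follows from Corollary \ref{cor:homs}(i) and symmetry (c). The decomposition is \eqref{eq:comm}. In particular $B_l$ is a summand of $U_l$. Hence $B_k$ is positive, and for $l<k$ all non-zero maps between $B_l$ and $B_k$, in either direction, have positive degree.
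\end{proof}

\subsection{Crossings}

At each weight choose $\tau$ spanning $\End^{-2}(\E\E)$. It identifies one summand $\E^{(2)}$ with the other and is zero otherwise. Let $\tau_1,\dots,\tau_{N-1}$ be the induced endomorphisms of $\E^N$, numbered from the left. Recall that the nil Coxeter algebra $NC_N$ is defined by the braid relations and $\tau_s^2=0$. It has a basis $\tau_x$ ($x\in S_N$), and every non-zero left ideal contains the longest element $w_N$. The use of sideways crossings in the next proof follows \cite{C2}.

\begin{Lemma}\label{lem:nc}
After rescaling the $\tau$'s, the algebra $NC_N$ acts on every $\E^N\one_\lambda$. If $\E^N\one_\lambda\ne0$, then $V=M_{\E^{(N)}}(\E^N\one_\lambda)$ is free of rank one.
\end{Lemma}

\begin{proof}
Suppose $\E^N\one_\lambda\ne0$. The space $\End^{-N(N-1)}(\E^N\one_\lambda)$ is one-dimensional, and its non-zero elements identify the two extreme summands $\E^{(N)}$. We first show, by induction on $N\geq 2$, that some reduced word for the longest permutation gives a non-zero element.

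Passing to the mirror image if necessary, assume $\lambda+N\ge0$. The mate $\sigma:\E\F\to\F\E$ of $\tau$ spans $\Hom(\E\F,\F\E)$, by \eqref{eq:rot}. So it is the projection or the inclusion in (N3), up to a non-zero scalar. Composing $N-1$ such maps gives
$$\Sigma:\E^{N-1}\F\one_{\lambda+2}\to\F\E^{N-1}\one_{\lambda+2}.$$
Let $B=\F\E^{(N-1)}\one_{\lambda+2}$. It is non-zero, since maps from the source of $\Sigma$ to its target are adjoint to endomorphisms of $\E^N\one_\lambda$. By Lemma \ref{lem:UB}, with $e=\lambda+N$, it is positive and is not a shift of $\E^{(N-2)}$. Each factor of $\Sigma$ is an isomorphism up to summands which are shifts of $\E^{N-2}$. So $M_B(\Sigma)$ is invertible. If $w$ is the non-zero word on $\E^{N-1}\one_{\lambda+2}$ given by induction (the identity if $N=2$), then $M_B(\F w)\ne0$. Hence $(\F w)\circ\Sigma\ne0$. Its mate is $(w\E)\tau_{N-1}\cdots\tau_1$, a word of the required kind.

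Now take $N=3$. The graded pieces $V_3,V_2,V_1,V_0$ of $V$ have dimensions $1,2,2,1$. Each $\tau_s$ lowers the index by one and has $\ker\tau_s=\operatorname{im}\tau_s$. So $\tau_1\tau_2\tau_1\ne0$ if and only if the lines $\tau_1V_3,\tau_2V_3$ are distinct and the lines $\tau_1V_2,\tau_2V_2$ are distinct. This condition is symmetric in $\tau_1,\tau_2$. Thus $\tau_1\tau_2\tau_1$ and $\tau_2\tau_1\tau_2$ are both non-zero, hence proportional. Rescaling the $\tau$'s one at a time along each string makes them equal.

For general $N$, choose $v\in V$ with $w_Nv\ne0$. Its annihilator is zero, and $\dim V=N!$.
\end{proof}

\subsection{Three differentials}\label{sec:diff}

A \emph{ladder} $\G$ is a choice of a shift of $\E\one_\lambda$ for each weight $\lambda$ of a string, or the same with $\F$. Besides $\E$ we use the ladders $\R=\E_R$ and $\E'=\R_R$, so that
$$\R\one_\lambda\cong\F\one_\lambda\la\lambda-1\ra,\qquad\E'\one_\lambda\cong\E\one_\lambda\la-2\lambda-2\ra.$$
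Let $S^r_\G\to\G^r$ be the inclusion of the summand with the largest shift, and $\G^r\to Q^r_\G$ the projection to the one with the smallest shift. By positivity these maps are unique up to scalars. We omit the subscript $\E$, so
$$S^r=\E^{(r)}\la\tbinom r2\ra,\qquad Q^r=\E^{(r)}\la-\tbinom r2\ra.$$
The inclusions induce coassociative \emph{splits} $S_\G^{r+s}\to S_\G^rS_\G^s$, and the projections induce associative \emph{merges} $Q_\G^rQ_\G^s\to Q_\G^{r+s}$. Taking right adjoints turns $Q^r_\G$ into $S^r_{\G_R}$ and merges into splits. Up to a shift, $w_r$ is the composition $\E^r\to Q^r\cong S^r\to\E^r$.

Splitting off or merging single factors, and using the counit and unit, we obtain degree zero maps
\begin{align*}
\text{transfer:}\quad&Q^r_\G S^b_\G\to Q^{r+1}_\G S^{b-1}_\G\quad\text{and}\quad S^b_\G Q^r_\G\to S^{b-1}_\G Q^{r+1}_\G,\\
\text{cap:}\quad&S^b_\G S^c_{\G_R}\to S^{b-1}_\G S^{c-1}_{\G_R},\\
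\text{cup:}\quad&Q^c_{\G_R}Q^b_\G\to Q^{c+1}_{\G_R}Q^{b+1}_\G.
\end{align*}
The square of each is induced by a map from $S^2$ to $Q^2$ of some ladder, or by the mate of one. Such a map has degree $-2$ as an endomorphism of a divided power, so the squares vanish. Two of these operators acting at opposite ends of a common factor commute, by associativity or coassociativity.

\begin{Lemma}\label{lem:koszul}
For $N\ge1$ the transfer complexes $(Q^r_\G S^{N-r}_\G)_r$ and $(S^{N-r}_\G Q^r_\G)_r$ are contractible.
\end{Lemma}

\begin{proof}
By symmetry it suffices to treat the first complex, with $\G=\E$ and $\E^N\ne0$. Apply $M_{\E^{(N)}}$ and identify $V$ with $NC_N$. Let $w_r$ act on the first $r$ factors, and let $w'$ be the longest element on the last $N-r$. The $r$th term becomes $w_rw'V$, and the differential sends $w_ru$ to $w_{r+1}u$ for $u\in w'V$.

A basis of this term consists of the $w_rw'\tau_x$ for which $x^{-1}$ is increasing on $[1,r]$ and on $[r+1,N]$. Index it by the subsets $P=x^{-1}[1,r]$. We have $w_{r+1}w'\tau_x\ne0$ exactly when $x^{-1}(N)$ exceeds all elements of $P$, that is, when $N\notin P$. In that case it is the basis vector indexed by $P\cup\{N\}$. So the complex is acyclic.
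\end{proof}

For weights $\lambda,\nu$ of one string, define two cap complexes from $\lambda$ to $\nu$:
$$C(\nu,\lambda)=(\one_\nu S^bS^c_\R\one_\lambda),\qquad\overline C(\nu,\lambda)=(\one_\nu S^c_\R S^b_{\E'}\one_\lambda).$$
In both, the displayed term is in degree $-b$. Symmetry (a) exchanges them up to shifts. The terms of $C(\nu,\lambda)$ are shifts of the $U_b$, and the cap has degree $1-e$ as a map $U_{b+1}\to U_b$.

\begin{Lemma}\label{lem:cap}
If $e\ge0$, the cap $U_{k+1}\to U_k$ followed by the projection $p:U_k\to B_k$ spans $\Hom^{1-e}(U_{k+1},B_k)$. If $e\ge1$, this composition is split surjective.
\end{Lemma}

\begin{proof}
Put $t=k-n$ and $N=t+k+1$. By \eqref{eq:rot} the space is adjoint to the lowest degree part of $\End^*(\E^N)$ at a suitable weight, and we may assume that it is non-zero. Ignoring shifts, the mate of our map is
$$Q^tS^{k+1}\xrightarrow{\text{split}}Q^tS^k\E\xrightarrow{p'\E}\E^{(k)}Q^t\E\xrightarrow{\text{merge}}\E^{(k)}Q^{t+1},$$
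where the mate $p'$ of $p$ is non-zero and of lowest degree. Precompose with the projections $\E^r\to Q^r$ and postcompose with the inclusions $S^r\to\E^r$, one for each divided power. This procedure turns $p'$ into $w_{N-1}$, up to a scalar. Since
$$w_{k+1}=(w_k\E)\tau_k\cdots\tau_1\quad\text{and}\quad w_{t+1}=\tau_1\cdots\tau_t(w_t\E),$$
it turns the whole composition into a non-zero multiple of
$$\tau_{k+1}\cdots\tau_{N-1}\,(w_{N-1}\E)\,\tau_{N-1}\cdots\tau_{t+1}=w_N.$$
This is non-zero by Lemma \ref{lem:nc}. If $e\ge1$ then $B_k\la1-e\ra$ is a summand of $U_{k+1}$, which gives the last claim.
\end{proof}

Put
\begin{equation}\label{eq:Theta}
\Theta\one_\lambda=\Theta_i\one_\lambda:=C(-\lambda,\lambda)\la-\tbinom\lambda2\ra.
\end{equation}
Its term in degree $-b$ is $\E^{(b)}\F^{(b+\lambda)}\la-b\ra\cong\F^{(b+\lambda)}\E^{(b)}\la-b\ra$. It is tight, by Lemma \ref{lem:cap} with $e=0$. Consequently $\Theta$ is its own mirror image. The Rickard complex $\T\one_\lambda$ is by definition a shift of $\overline C(-\lambda,\lambda)$ or of $C(-\lambda,\lambda)$, so it is tight too. Comparing terms,
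\begin{equation}\label{eq:norm}
\Theta\one_\lambda\cong\T\one_\lambda\quad(\lambda\ge0),\qquad\Theta\one_\lambda\cong\T\one_\lambda\la\lambda\ra[-\lambda]\quad(\lambda\le0).
\end{equation}

\section{Proof of Main Theorem \ref{thm:main}}\label{sec:proof}

We first show that half of the complexes $C(\nu,\lambda)$ are contractible (Step 1), and deduce that $\Theta$ is invertible (Step 2). For actions with Hecke relations, vanishing of this kind is known from \cite{C1} and \cite[Proposition 2.31]{HRW}; related complexes appear in the perverse schobers of \cite{DW}. Next we follow the strategy of \cite{CK} and conjugate root vectors by $\Theta$ (Steps 3 and 4). The braid relations follow because $\Theta$ is tight (Step 5). Coherence is proved in Step 6. Isomorphisms between complexes are taken in $\Kom(\K)$.

\subsection{Step 1: Vanishing of $C(\nu,\lambda)$}

\begin{Proposition}\label{prop:vanish}
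$C(\nu,\lambda)\cong0$ if $\lambda+\nu>0$, and $\overline C(\nu,\lambda)\cong0$ if $\lambda+\nu<0$.
\end{Proposition}

\begin{proof}
By symmetry it is enough to prove the first claim. Fix $\lambda$ and use induction on $e=\frac12(\lambda+\nu)\ge1$. Let $M=M_{B_k}$ for some $B_k\ne0$. We must show that $M(C(\nu,\lambda))$ is acyclic. Its term in degree $-b$ has dimension $\binom{e}{b-k}$. So its Euler characteristic is zero, and its last term is one-dimensional and lies in degree $-k$. By Lemma \ref{lem:cap} there is no cohomology in that degree. It therefore suffices to show that there is none in degrees below $-k-1$.

Consider the double complex $Z=(\one_\nu Q^rS^bS^c_\R\one_\lambda)$, with the transfer and the cap as differentials and the displayed term in degree $-b$. For fixed $c$, Lemma \ref{lem:koszul} leaves only $r=b=0$. So $M(Z)$ has cohomology only in degree $0$.

Let $Z'\subset Z$ be the subcomplex where $r\ge1$. Then $Z/Z'=C(\nu,\lambda)$, and $Z'$ is filtered by the complexes $Q^rC(\nu-2r,\lambda)$. Those with $r<e$ are contractible by induction. For $r\ge e$, the term in degree $-b$ is a sum of shifts of $U_{b+r}$. It contains $B_k$ only if $b+r\le k+e$, which forces $b\le k$. So $M(Z')$ has cohomology only in degrees $\ge-k$. The long exact sequence now gives the claim.
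\end{proof}

\subsection{Step 2: Invertibility}

\begin{Proposition}\label{prop:inv}
$\Theta\one_\lambda$ is invertible. Moreover
\begin{equation}\label{eq:next}
C(-\lambda-2,\lambda)\cong\Theta\E\one_\lambda\la\tbinom\lambda2-1\ra.
\end{equation}
\end{Proposition}

\begin{proof}
Let $D(\nu,\lambda)=(\one_\nu Q^{c'}_\R Q^{b'}\one_\lambda)$ be the cup complex, with this term in degree $c'$. Its termwise right adjoint is $\overline C(\lambda,\nu)$. Hence it is contractible if $\lambda+\nu<0$. Form the triple complex
$$Z=(\one_\lambda S^bS^c_\R Q^{c'}_\R Q^{b'}\one_\lambda),\qquad b+b'=c+c',$$
with the cap, transfer and cup as differentials and the displayed term in degree $c'-b$. For fixed $b,b'$, Lemma \ref{lem:koszul} leaves only $c=c'=0$, and then $b=b'=0$. So $Z\cong\one_\lambda$.

On the other hand, filtering $Z$ by the weight $\nu$ in the middle gives the subquotients $C(\lambda,\nu)D(\nu,\lambda)$. These are contractible unless $\nu=-\lambda$. Thus $C(\lambda,-\lambda)D(-\lambda,\lambda)\cong\one_\lambda$, and $\Theta$ has a right inverse at every weight. It has a left inverse because it is its own mirror image.

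For \eqref{eq:next}, use the double complex $(\one_{-\lambda-2}S^bS^c_\R S^r_{\E'}\one_\lambda)$ with its two caps. For fixed $b$ it is $S^b\overline C(-\lambda-2-2b,\lambda)\cong0$, so it is contractible. For fixed $r$ it is $C(-\lambda-2,\lambda+2r)S^r_{\E'}$, which is contractible for $r\ge2$. Hence the remaining map
$$C(-\lambda-2,\lambda+2)\E'\to C(-\lambda-2,\lambda)$$
is an isomorphism. Finally $\binom{\lambda+2}2-2\lambda-2=\binom\lambda2-1$.
\end{proof}

This proves part (i) of Theorem \ref{thm:main}. We write $\Ad_i(A)=\Theta_iA\Theta_i^{-1}$.

\subsection{Step 3: Calculation of $\Ad_i(\E_j)$}

Recall that $\Y=\E_j$. Put $y(\lambda)=a\lfloor\lambda/2\rfloor$ and $\hY\one_\lambda=\Y\one_\lambda\la y(\lambda)\ra$. With these shifts, (N3) lets us choose isomorphisms $\varphi:\hY\R\to\R\hY$ of degree zero. Let $\chi:\E\hY\to\hY\E$ be the mate of $\varphi$. It spans $\Hom(\E\hY,\hY\E)$, because $\F\Y$ is positive.

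Since $\F^{(c)}\Y$ is positive, the iterate $\hY\R^c\to\R^c\hY$ of $\varphi$ preserves the summand with the largest shift. So it restricts to isomorphisms $\hY S^c_\R\cong S^c_\R\hY$ compatible with splits. Therefore
\begin{equation}\label{eq:CY}
C(\nu,\lambda-a)\hY\cong(\one_\nu S^b\hY S^c_\R\one_\lambda),
\end{equation}
where the differential on the right splits off an $\E$, moves it across $\hY$ by $\chi$, and contracts it with an $\R$.

A split, followed by $\chi$ and a merge, defines $\partial:S^b\hY Q^r\to S^{b-1}\hY Q^{r+1}$. We have $\partial^2=0$, because $\Hom(S^2\hY,\hY Q^2)=\Hom^{2a-2}(\E^{(2)}\Y,\Y\E^{(2)})=0$. Let $X_m=(S^b\hY Q^{m-b})$ be the resulting complex, with this term in degree $-b$. Normalize it by
$$x_m\one_\kappa=X_m\one_\kappa\la\tbinom m2-y(\kappa+2m)\ra.$$
Thus $x_0=\Y$ and
$$x_1=[\E\Y\la-a\ra\to\Y\E],\qquad x_2=[\E^{(2)}\Y\la2-2a\ra\to\E\Y\E\la1-a\ra\to\Y\E^{(2)}].$$
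Let $x_m'$ be the mirror image of $x_m$. These complexes lift Lusztig's root vectors \cite[37.2]{Lu}. For $a=1$ the complex $x_1$ is the cone $\mathcal E_{ij}$ of \cite{CK}. For quiver Hecke algebras, compare \cite{V2,M}.

\begin{Lemma}\label{lem:tight}
The complexes $x_0$ and $x_1$ are tight. If $a=3$ then so is $x_2$.
\end{Lemma}

\begin{proof}
Only $x_2$ needs an argument. Symmetries (b) and (c) together exchange its two differentials, so consider the first one, $\partial:S^2\hY\one_\lambda\to\E\hY\E\one_\lambda$. By Corollary \ref{cor:homs}(iii) it lies in a space of dimension at most one, which is adjoint to $\Hom(S^2\hY\R\one_{\lambda+2},\E\hY\one_{\lambda+2})$. Suppose this space is non-zero. Then $\E\Y\one_{\lambda+2}\ne0$. Also $\Y\F\one_{\lambda+2}\ne0$, so $\chi\one_\lambda\ne0$.

Put $\kappa=\lambda-a$. If $\kappa\ge-2$, the cap $S^2\R\one_{\kappa+2}\to\E\one_{\kappa+2}$ is split surjective by Lemma \ref{lem:cap}, with $e=\kappa+3$. So the mate $S^2\hY\R\cong S^2\R\hY\to\E\hY$ of $\partial$ is non-zero. If $\kappa\le-2$, the cap $\E_LS^2\one_\kappa\to\E\one_\kappa$ is split surjective by the same lemma and symmetry (a), with $e=-\kappa-1$. So the other mate $\E_LS^2\hY\to\E\hY\xrightarrow{\chi}\hY\E$ of $\partial$ is non-zero.
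\end{proof}

\begin{Proposition}\label{prop:conj}
We have $x_m\cong0$ for $m>a$, and $\Ad_i(\Y)\cong x_a$. If $a\ge1$, then
$$\Ad_i(x_1')\cong x_{a-1}\qquad\text{and}\qquad\Ad_i(x'_{a-1})\cong x_1.$$
\end{Proposition}

\begin{proof}
Consider the triple complex
$$Z(\nu,\lambda)=(\one_\nu S^b\hY Q^rS^tS^c_\R\one_\lambda),$$
with the displayed term in degree $-b-t$. Its differentials are $\partial$, the transfer from $S^t$ to $Q^r$, and the cap.

First cancel the transfer, using Lemma \ref{lem:koszul} and Gaussian elimination. The terms with $r=t=0$ remain. The new differential is a sum of zigzags, each of which lowers $b$ and $c$ by exactly one. So each uses $\partial$ once and the cap once. The cap vanishes when $t=0$, so there is only one zigzag: apply $\partial$, then the inverse of the transfer $Q^0S^1=\E=Q^1S^0$, then the cap. Up to sign this is the differential in \eqref{eq:CY}. Hence
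$$Z(\nu,\lambda)\cong C(\nu,\lambda-a)\hY.$$

Second, filter $Z(\nu,\lambda)$ by the subcomplexes where $b+r\ge m$. The subquotients are
\begin{equation}\label{eq:pieces}
X_mC(\nu+a-2m,\lambda).
\end{equation}
By Proposition \ref{prop:vanish}, they are contractible if $2m<\lambda+\nu+a$.

Suppose that $X_m\one_\kappa\not\cong0$ for some $m>a$ and some $\kappa$ in our string. By (N1) we can take $m$ maximal. Put $\lambda=-\kappa$ and $\nu=\kappa+2m-a$. The only subquotient which survives is $X_mC(\kappa,-\kappa)$. But $Z(\nu,\lambda)\cong0$, since $\nu+\lambda-a>0$. This contradicts the invertibility of $\Theta$, and proves the first claim.

Now put
$$s=y(\lambda)+\tbinom{\lambda-a}2=y(2a-\lambda)-\tbinom a2+\tbinom\lambda2.$$
For $\nu=a-\lambda$ only $m=a$ survives in \eqref{eq:pieces}. By \eqref{eq:Theta} we get $\Theta\Y\la s\ra\cong x_a\Theta\la s\ra$, which is the second claim.

For $\nu=a-\lambda-2$ only $m=a$ and $m=a-1$ survive. By \eqref{eq:Theta} and \eqref{eq:next} we get a distinguished triangle
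$$x_a\Theta\E\la s-1-a\ra\to\Theta\E\Y\la s-1\ra\to x_{a-1}\Theta\la s-1\ra.$$
As $x_a\Theta\cong\Theta\Y$, this shows that $\Ad_i^{-1}(x_{a-1})$ is the cone of some $f:\Y\E\la-a\ra\to\E\Y$. The space of such maps has dimension at most one. The cone is rigid by Lemma \ref{lem:tight}, so $f$ can vanish only if this space does. Thus the cone is tight, and is isomorphic to $x_1'$. This gives $\Theta x_1'\cong x_{a-1}\Theta$. The mirror image is $x_1\Theta\cong\Theta x'_{a-1}$.
\end{proof}

\begin{Remark}
The statement $x_{a+1}\cong0$ is the categorical Serre relation. So for $m_{ij}<\infty$ it follows from (N1)--(N4).
\end{Remark}

Suppose that $2<m_{ij}<\infty$, and label the vertices so that $(\alpha_i)_j=-1$. Exchanging the roles of $i$ and $j$ exchanges $x_1$ with $x_1'$. So Proposition \ref{prop:conj} for the vertex $j$ reads
\begin{equation}\label{eq:j}
\Ad_j(\E)\cong x_1',\qquad\Ad_j(x_1)\cong\E.
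\end{equation}

\subsection{Step 4: The extra relation in type $G_2$}

Let $a=3$. By Step 3 we have $x_2\cong\Ad_i\Ad_j(\E)$, so
\begin{equation}\label{eq:noext}
\Hom(x_2,x_2\la m\ra[1])=0\quad\text{for all }m.
\end{equation}
The same holds for $x_2'$. The next lemma is modelled on the exact sequences of root modules in \cite{BKM}.

\begin{Lemma}\label{lem:G2}
There is a map $g:\E x_1\la-1\ra\to x_1\E$ with rigid cone. For every such map, $\Cone(g)\cong x_2\la1\ra\oplus x_2\la-1\ra$.
\end{Lemma}

\begin{proof}
A chain map $g$ has two components
$$u:\E\E\Y\la-4\ra\to\E\Y\E\la-3\ra,\qquad v:\E\Y\E\la-1\ra\to\Y\E\E.$$
By Corollary \ref{cor:homs}(iii) and Lemma \ref{lem:tight}, these spaces are spanned by $u_0=(\E\chi)(\tau\Y)$ and $v_0=(\Y\tau)(\chi\E)$. The mates of $(\chi\E)u_0$ and $v_0(\E\chi)$ are the two compositions of the isomorphism $\hY\R^2\to\R^2\hY$ with the mate of $\tau$. Both span $\Hom^{-2}(\hY\R^2,\R^2\hY)$, since $\F^{(2)}\Y$ is positive. So after rescaling $v_0$, the pair $g_0=(u_0,v_0)$ is a chain map.

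The cone of any $g=(u,v)$ is
$$\E\E\Y\la-4\ra\to\E\Y\E\la-1\ra\oplus\E\Y\E\la-3\ra\to\Y\E\E.$$
Since $\tau$ kills $S^2$ and has image $S^2$, it has the subcomplex and quotient
$$[S^2\Y\la-4\ra\to\E\Y\E\la-1\ra\to\Y S^2],\qquad[Q^2\Y\la-4\ra\to\E\Y\E\la-3\ra\to\Y Q^2].$$
If $u$ and $v$ span their spaces, these are $x_2\la1\ra$ and $x_2\la-1\ra$. By \eqref{eq:noext} the extension splits and is rigid. This applies to $g_0$.

Conversely, suppose $\Cone(g)$ is rigid. Then the composition
$$\Cone(g)\to\E x_1\la-1\ra[1]\xrightarrow{g_0[1]}x_1\E[1]\to\Cone(g)[1]$$
has a null-homotopy. The component $\E\Y\E\la-1\ra\to\E\Y\E\la-3\ra$ of the homotopy vanishes, as $\E\Y\E$ is positive. The homotopy relation therefore gives $u_0=h_1u+uh_2$ and $v_0=h_3v+vh_4$ for some endomorphisms $h_l$. So $u=0$ only if $u_0=0$, and likewise for $v$. Hence $u$ and $v$ span their spaces.
\end{proof}

\begin{Corollary}\label{cor:G2}
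If $a=3$ then $\Ad_j(x_2)\cong x_2'$.
\end{Corollary}

\begin{proof}
The mirror image of Lemma \ref{lem:G2} gives $g':x_1'\E\la-1\ra\to\E x_1'$ with rigid cone $x_2'\la1\ra\oplus x_2'\la-1\ra$. By \eqref{eq:j}, $\Ad_j^{-1}(g')$ is a map $\E x_1\la-1\ra\to x_1\E$ with rigid cone. So $[2]\Ad_j^{-1}(x_2')\cong[2]x_2$. Both complexes are conjugate to $\E$, hence positive, and the Krull-Schmidt property lets us cancel $[2]$.
\end{proof}

\subsection{Step 5: Proof of the braid relations}

Let $\Psi=\cdots\Theta_j\Theta_i\Theta_j$ have $m_{ij}-1$ factors. We claim that $\Psi\E_i\Psi^{-1}\cong\E_k$, where $k=j$ if $m_{ij}=3$ and $k=i$ otherwise. For $m_{ij}=2$ this is Proposition \ref{prop:conj} for the vertex $j$, with $a=0$. In the other cases Proposition \ref{prop:conj}, equation \eqref{eq:j} and Corollary \ref{cor:G2} give
\begin{align*}
a=1:\quad&\E_i\xrightarrow{\Ad_j}x_1'\xrightarrow{\Ad_i}\E_j,\\
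a=2:\quad&\E_i\xrightarrow{\Ad_j}x_1'\xrightarrow{\Ad_i}x_1\xrightarrow{\Ad_j}\E_i,\\
a=3:\quad&\E_i\xrightarrow{\Ad_j}x_1'\xrightarrow{\Ad_i}x_2\xrightarrow{\Ad_j}x_2'\xrightarrow{\Ad_i}x_1\xrightarrow{\Ad_j}\E_i.
\end{align*}

Conjugation by $\Psi$ is an exact equivalence which respects composition, shifts and adjoints. So it sends $\F_i$ to $\F_k$, divided powers to divided powers, and each term of $\Theta_i$ to the corresponding term of $\Theta_k$.

An exact functor between homotopy categories which sends the terms of a bounded complex to objects in degree zero sends the complex to the complex of their images. This follows by induction on the stupid truncations. Indeed, if $A$ is in degree zero and $Z$ is in degrees $\ge p$, then a map $A[-p]\to Z$ is determined by its composition with $Z\to Z^p[-p]$.

Hence $\Psi\Theta_i\Psi^{-1}$ is a tight complex with the same terms as $\Theta_k$. So $\Psi\Theta_i\cong\Theta_k\Psi$, which is the braid relation for the $\Theta$'s.

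By \eqref{eq:norm}, replacing $\Theta$ by $\T$ shifts each side of this relation at a weight $\lambda$. The shift is a sum over the positive roots $\beta$ of the rank two root system, and the contribution of $\beta$ depends only on $(\lambda,\beta)$ and $|\beta|^2$. It is therefore the same on both sides. This proves part (ii) of Theorem \ref{thm:main}.

\subsection{Step 6: Coherence}

We return to the original notation for weights and degrees. We will normalize the isomorphisms $\gamma_{b,b'}$ by evaluating them on an analogue of an extremal weight vector.

Call $A:\lambda\to\kappa$ \emph{negligible} if $\one_\lambda$ is not a summand of $A'A$ for any $A':\kappa\to\lambda$. Here $\one_\lambda\neq0$. Negligible 1-morphisms are closed under shifts, sums, summands and composition on the left. Call $\E_i\one_\kappa$ \emph{outward} if $\kappa_i\ge0$, and $\F_i\one_\kappa$ outward if $\kappa_i\le0$. Call the terms $\T_i^0\one_\kappa$ \emph{steps}.

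\begin{Lemma}\label{lem:negl}
If $G_1,\dots,G_n$ are steps and $H$ is outward, then $HG_n\cdots G_1\one_\lambda$ is negligible.
\end{Lemma}

\begin{proof}
Suppose that $\one_\lambda$ is a summand of $AG$, where $G$ is a word. The inclusion and projection are adjoint to maps $G_R\to A\to G_L$. Their composition is non-zero, since closing it up with the unit and counit gives the identity of $\one_\lambda$.

For $G=H$ this is impossible. Indeed $H$ increases $|\lambda|^2$, so by \eqref{eq:adj} a map $H_R\to H_L$ is an endomorphism of $H^\dagger$ of negative degree. This is the case $n=0$.

For $n>0$, suppose that $\one_\lambda$ is a summand of $AG_1$, where $A=A'HG_n\cdots G_2$ and $G_1:\lambda\to\lambda'$. Since $|\lambda|^2=|\lambda'|^2$, both adjoints of $G_1$ are $G_1^\dagger$, which is positive. So $G_1^\dagger$ is a summand of $A$. By \eqref{eq:comm}, $\one_{\lambda'}$ is a summand of $G_1G_1^\dagger$, hence of $(G_1A')HG_n\cdots G_2$. This contradicts the case $n-1$ at the weight $\lambda'$.
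\end{proof}

Fix $\lambda$ with $\one_\lambda\ne0$. Let $\mathcal M(\kappa)$ be the quotient of $\K(\lambda,\kappa)$ by the maps which factor through negligible 1-morphisms. Then $\Kom(\K)$ acts on the homotopy categories of the $\mathcal M(\kappa)$. The image $v$ of $\one_\lambda$ is non-zero and has $\End(v)=\kk$.

Let $v'\in\mathcal M(\kappa)$ be obtained from $v$ by a sequence of steps. By Lemma \ref{lem:negl}, $\T_i^sv'=0$ for $s>0$. So $\T_iv'\cong\T_i^0v'$ is again of this form, and it equals $v'$ if $\kappa_i=0$. The lemma and \eqref{eq:comm} also give $\T_i\T_iv'\cong v'$. Hence the isomorphism class of $\T_bv$ depends only on the image of $b$ in $W_\g$. Moreover, every reflection which fixes $\lambda$ fixes the class of $v$.

Suppose that such reflections generate the stabilizer of $\lambda$. Then we can choose objects $v_\kappa$ for $\kappa\in W_\g\lambda$, with $v_\lambda=v$, and isomorphisms $u_b:\T_bv_\kappa\to v_{b\kappa}$ for $b\in B_\g$. Isomorphisms $\T_b\T_{b'}\one_\kappa\to\T_{bb'}\one_\kappa$ exist by parts (i) and (ii). They are unique up to scalars, since $\End(\one_\kappa)=\kk$. As $\End(v_\kappa)=\kk$, exactly one of them, $\gamma_{b,b'}$, satisfies
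$$u_{bb'}\circ(\gamma_{b,b'}v_\kappa)=u_b\circ(\T_bu_{b'}).$$
The two sides of the coherence identity differ by a scalar and agree on $v_\kappa$. So they are equal. For the pure braid group the same argument applies with the single object $v$, and needs no condition on $\lambda$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Braiding in triangulated categories}

We now deduce Theorem \ref{thm:main2}. Convolution is not a functor on $\Kom(\K)$, so we compare the two settings through filtered 1-morphisms.

A \emph{filtered 1-morphism} is a sequence $A=(\cdots\to A_{s-1}\to A_s\to\cdots)$ in the enhancement, which is zero for $s\ll0$ and constant for $s\gg0$. Let $|A|$ be its eventual value. Let $c(A)$ be the complex in $\K$ with $\Cone(A_{s-1}\to A_s)[-s]$ in degree $-s$ and the connecting maps as differentials. The convolutions of a complex $Z$ are the objects $|A|$ for which $c(A)$ is isomorphic to $Z$ as a complex. Filtered 1-morphisms are composed by Day convolution. The operations $|\cdot|$ and $c$ are compatible with composition and its associativity; for $c$ this is the multiplicativity of the associated graded together with the Leibniz rule (see \cite[section 3]{Lur}).

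\begin{proof}[Proof of Theorem \ref{thm:main2}]
The obstructions to the existence of a convolution of $\T_i\one_\lambda$ lie in the groups $\Hom(\T_i^{s+l},\T_i^s[2-l])$ with $l\ge3$. Apply the adjunction \eqref{eq:rot} with $e=0$. Each such group becomes a sum of groups $\Hom(\E_i^{(r)},\E_i^{(r)}\la m\ra[2-l])$ with $m\le d_i(l-l^2)<0$. These vanish by \eqref{eq:neg}. So $\T_i$ lifts to a filtered 1-morphism. By the proof of Proposition \ref{prop:inv}, its inverse is a shift of the termwise adjoint of a Rickard complex. So the inverse lifts for the same reason.

For every 1-morphism $P$ there is a spectral sequence, natural in $A$,
$$E_2=H^*\big(\Hom(P[*],c(A))\big)\Longrightarrow\Hom(P[*],|A|).$$
Call a filtered map $f$ a \emph{weak equivalence} if $c(f)$ is a homotopy equivalence. The spectral sequence shows that $|f|$ is then an isomorphism.

Suppose that $c(A)$ is homotopy equivalent to $\one_\lambda$. Then the page $E_2$ is concentrated in column zero. Taking $P=\one_\lambda$ gives an isomorphism
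\begin{equation}\label{eq:compare}
\Hom_{\Kom(\K)}(\one_\lambda,c(A))\cong\Hom_\K(\one_\lambda,|A|),
\end{equation}
natural for weak equivalences. Moreover, every class on the left is represented by a map $\one_\lambda\to A_0$, that is, by a filtered map $\one_\lambda\to A$. In particular there is a weak equivalence $\one_\lambda\to A$.

Let $\widetilde\K$ be the 2-category of filtered 1-morphisms whose 2-morphisms are the weak equivalences, formally inverted. Both $c$ and $|\cdot|$ are defined on $\widetilde\K$. We have just seen that $A\cong\one_\lambda$ in $\widetilde\K$ whenever $c(A)\cong\one_\lambda$ in $\Kom(\K)$. Apply this to products of lifts of the $\T_i^{\pm1}$ and use Theorem \ref{thm:main}. It follows that any lift of $\T_i$ is inverse to any lift of $\T_i^{-1}$, so the lifts are unique in $\widetilde\K$. It also follows that they satisfy the braid relations. Applying $|\cdot|$ gives the uniqueness of the convolutions and parts (i) and (ii).

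For part (iii), choose isomorphisms $\widetilde\gamma_{b,b'}$ in $\widetilde\K$. Rescale them so that $c(\widetilde\gamma_{b,b'})=\gamma_{b,b'}$. The two sides of the coherence identity differ by an automorphism $z$ of $\one_\kappa$ in $\widetilde\K$, and $c(z)=1$. By the naturality of \eqref{eq:compare} along a zigzag representing $z$, the scalars $c(z)$ and $|z|$ are equal. Hence the isomorphisms $|\widetilde\gamma_{b,b'}|$ are coherent.
\end{proof}

\end{document}
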